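\documentclass[12pt,a4paper]{article}
\usepackage[width=17cm,height=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bd}{\mathbb{D}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\cf}{\mathscr{F}}
\newcommand{\cl}{\mathscr{L}}
\newcommand{\ddb}{i\partial\bar{\partial}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{\bf Lelong numbers of directed harmonic currents\\
at non-hyperbolic linear singularities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the foliation of the unit bidisc by the integral curves of
\[
z\,\frac{\partial}{\partial z}+\lambda\,w\,\frac{\partial}{\partial w},
\qquad \lambda\in\br^*,
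\]
and a directed harmonic current $T\neq0$ without mass on the two axes. We give a short proof that the Lelong number of $T$ at the origin

1) is strictly positive if $\lambda>0$;

2) is zero if $\lambda<0$.

\noindent These statements are due to Zhangchi Chen, who obtained the second one for rational $\lambda$ and, more generally, for periodic $T$. The present proof needs no such restriction. It tests $T$ against explicit functions multiplied by a cut-off of the first integral $|w|\,|z|^{-\lambda}$.
\end{abstract}

\section{Introduction}

Directed harmonic currents serve as invariant measures for holomorphic foliations. Their existence for singular foliations goes back to Berndtsson--Sibony \cite{BS}. Unique ergodicity theorems were proved by Forn\ae ss--Sibony \cite{FS} and Dinh--Nguy\^en--Sibony \cite{DNS}. In this theory one needs to know how much mass a current carries near a singular point, and the Lelong number measures this. For hyperbolic singularities the answer is the following.

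\begin{Thm}[Nguy\^en \cite{N1}]
Let $\cf$ be the foliation of $\bd^2$ generated by
$Z=z\frac{\partial}{\partial z}+\lambda w\frac{\partial}{\partial w}$, and let $T$ be a directed harmonic current without mass on $\{zw=0\}$. If $\lambda\in\bc\setminus\br$, then the Lelong number $\cl(T,0)$ is zero.
\end{Thm}

Dinh--Wu \cite{DW} showed that this estimate is sharp, and Nguy\^en \cite{N2} extended it to higher dimensions. Real $\lambda$ was treated by Chen. He calls $T$ {\sl periodic} if it is preserved by $(z,w)\mapsto(z,e^{2k\pi i\lambda}w)$ for some integer $k\geqslant1$, a condition which always holds when $\lambda\in\bq$.

\begin{Thm}[Chen \cite{Chen}]\label{thm:chen}
In the same setting, let $\lambda\in\br^*$ and let $T\neq0$ have finite mass. If $\lambda>0$, then $\cl(T,0)>0$. If $\lambda<0$ and $T$ is periodic, in particular if $\lambda\in\bq_{<0}$, then $\cl(T,0)=0$.
\end{Thm}

Chen decomposes $T$ into positive harmonic functions on the leaves, represents them by Fourier series or Poisson integrals, and estimates the resulting expressions for the mass. For $\lambda>0$ he separates the rational, the irrational periodic and the non-periodic cases. For $\lambda<0$ he leaves the non-periodic case open. For {\sl closed} diffuse currents, vanishing at singularities with negative eigenvalue appears in P\u{a}un--Sibony \cite[Lemma~7.2]{PS}, in connection with work of Brunella and McQuillan.

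We prove the following statement. It contains Theorem~\ref{thm:chen} and also settles the case left open in \cite{Chen}.

\begin{Thm}\label{thm:main}
Let $\cf$ be the foliation of $\bd^2$ generated by
$Z=z\frac{\partial}{\partial z}+\lambda w\frac{\partial}{\partial w}$ with $\lambda\in\br^*$, and let $T\neq0$ be a directed harmonic current without mass on $\{zw=0\}$.
\begin{enumerate}
\item If $\lambda>0$, there is $c=c(T)>0$ such that $\|T\|_{r\bd^2}\geqslant c\,r^2$ for $0<r\leqslant\frac12$. Hence $\cl(T,0)>0$.
\item If $\lambda<0$, then $\|T\|_{r\bd^2}=o(r^2)$ as $r\to0$. Hence $\cl(T,0)=0$.
\end{enumerate}
\end{Thm}

The proof never decomposes $T$ along the leaves, so the monodromy and the arithmetic of $\lambda$ play no role. It uses instead that $\rho=|w|\,|z|^{-\lambda}$ is constant on leaves, so that $T$ stays harmonic after multiplication by a cut-off $\chi(\rho)$. When $\lambda>0$, the truncated current projects to a positive harmonic function on a punctured disc, whose circular means cannot decay at the puncture. When $\lambda<0$, one test function bounds $r^{-2}\|T\|_{r\bd^2}$ by the mass of $T$ in a shrinking neighborhood of the axes.

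The ingredients are classical. Multiplying a harmonic current by a leafwise constant function is a standard operation, and the level sets of $\rho$ are the Levi-flat hypersurfaces described in \cite{Chen}. The test function for $\lambda<0$ is a smooth form of the Lelong--Jensen argument behind Skoda's monotonicity theorem \cite{Skoda}. None of the results quoted above is used in the proof. Beyond elementary analysis we need only Weyl's lemma: {\sl a distribution with zero Laplacian on an open subset of $\bc$ is a harmonic function.}

\section{Background}

Test functions and test $(1,1)$-forms of $\cf$ are defined along the leaves. They are leafwise smooth, transversally continuous and compactly supported in $\bd^2\setminus\{0\}$. We only use those obtained by restricting smooth functions and forms to the leaves.

\begin{Def}
A {\sl directed harmonic current} is a continuous linear form $T$ on the test $(1,1)$-forms of $\cf$ which is non-negative on leafwise positive forms and satisfies $T(\ddb_{\cf}\varphi)=0$ for every test function $\varphi$. Here $\ddb_{\cf}$ denotes $\ddb$ along the leaves.
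\end{Def}

Put $\beta:=i\,dz\wedge d\bar z+i\,dw\wedge d\bar w$. The positive functional $\varphi\mapsto T(\varphi\beta)$ is a Radon measure $\sigma$ on $\bd^2\setminus\{0\}$. Along the leaves, a smooth real $(1,1)$-form $\gamma$ equals $q\beta$, where $q=\gamma(Z,\bar Z)/\beta(Z,\bar Z)$. We write $T\wedge\gamma$ for the measure $q\sigma$. Thus $T(\gamma)=\int T\wedge\gamma$ when $\gamma$ has compact support in $\bd^2\setminus\{0\}$, and $\gamma\leqslant\gamma'$ implies $T\wedge\gamma\leqslant T\wedge\gamma'$.

\begin{Def}
The {\sl mass} of $T$ on a Borel set $A\subset\bd^2$ and the {\sl Lelong number} of $T$ at $0$ are
\[
\|T\|_A:=\sigma(A\setminus\{0\}),\qquad
\cl(T,0):=\limsup_{r\to0+}\frac{\|T\|_{r\bd^2}}{\pi r^2}\in[0,+\infty].
\]
\end{Def}

These are the conventions of \cite{Chen}. The hypothesis of Theorem~\ref{thm:main} says that $\sigma$ is non-zero and is carried by
\[
\Omega:=\bd^2\setminus\{zw=0\}.
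\]
We assume neither that the total mass is finite nor that the trivial extension of $T$ across $0$ is $dd^c$-closed.

\section{Geometry of leaves: a first integral}

The leaves in $\Omega$ are parametrized by $\psi_\alpha(\zeta)=(e^{i\zeta},\alpha\,e^{i\lambda\zeta})$, with $\alpha\in\bc^*$. Since $\lambda$ is real, the smooth function
\[
\rho:\Omega\longrightarrow(0,\infty),\qquad \rho(z,w):=|w|\,|z|^{-\lambda},
\]
satisfies $\rho\circ\psi_\alpha\equiv|\alpha|$. It is therefore constant on each leaf.

\begin{Lem}\label{lem:test}
Let $\chi\in C_c^\infty\big((0,\infty)\big)$ and $f\in C^\infty(\Omega)$ be real functions such that $\supp f\cap\rho^{-1}(\supp\chi)$ is a compact subset of $\Omega$. Then
\[
\int_\Omega\chi(\rho)\,T\wedge\ddb f=0.
\]
\end{Lem}

\begin{proof}
The product $\chi(\rho)f$, extended by zero, is a test function. As $\chi(\rho)$ is constant on leaves, $\ddb_{\cf}\big(\chi(\rho)f\big)=\chi(\rho)\,\ddb_{\cf}f$. Apply $T$ to both sides.
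\end{proof}

\section{Case $\lambda>0$: projection to a punctured disc}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Exchanging $z$ and $w$ replaces $\lambda$ by $1/\lambda$, so we may assume $\lambda\geqslant1$. Take a point $p=(z_0,w_0)\in\Omega\cap\supp\sigma$. Since $\rho(p)<|z_0|^{-\lambda}$, there is $R\in(|z_0|,1)$ with $\rho(p)<R^{-\lambda}$. Choose a smooth function $0\leqslant\chi\leqslant1$ with $\chi(\rho(p))=1$, supported in $[\delta,R^{-\lambda}]$ for some $\delta>0$.

Let $D:=\{0<|z|<R\}\subset\bc$. If $z\in D$ and $\rho(z,w)\in\supp\chi$, then
\begin{equation}\label{eq:horn}
\delta\,|z|^\lambda\leqslant|w|\leqslant(|z|/R)^\lambda\leqslant|z|/R.
\end{equation}
So the part of $\rho^{-1}(\supp\chi)$ lying over a compact subset of $D$ is a compact subset of $\Omega$. Consequently
\[
\mu(E):=\int_{\Omega\cap\{z\in E\}}\chi(\rho)\,T\wedge i\,dz\wedge d\bar z
=\int_{\Omega\cap\{z\in E\}}\frac{\chi(\rho)\,|z|^2}{|z|^2+\lambda^2|w|^2}\,d\sigma
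\]
defines a positive Radon measure on $D$. It is non-zero, because the last integrand is positive near $p$.

By the same compactness, Lemma~\ref{lem:test} applies to $f(z,w)=g(z)$ for every real $g\in C_c^\infty(D)$, and gives $\int_D\Delta g\,d\mu=0$. By Weyl's lemma, $\mu$ has a harmonic density $h\geqslant0$ with respect to Lebesgue measure. Since $\mu\neq0$, the minimum principle gives $h>0$.

The mean $M(s)$ of $h$ on the circle $\{|z|=s\}$ satisfies $(sM')'=0$, so $M(s)=a+b\log(1/s)$. As $M>0$ on $(0,R)$, we have $b\geqslant0$, and $M$ is non-increasing.

Now let $0<r\leqslant\frac12$. By \eqref{eq:horn}, the points of $\rho^{-1}(\supp\chi)$ with $|z|<Rr$ lie in $r\bd^2$. The last integrand in the definition of $\mu$ is at most $1$, hence
\[
\|T\|_{r\bd^2}\geqslant\mu\{0<|z|<Rr\}
=2\pi\int_0^{Rr}M(s)\,s\,ds\geqslant\pi R^2M(R/2)\,r^2.\qedhere
\]
\end{proof}

\begin{Rem}
The Lelong number is finite when the trivial extension of $T$ is $dd^c$-closed \cite{Skoda}. In general it can be infinite. For $\lambda\geqslant1$, write $\zeta=u+iv$ and put
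\[
T(\gamma):=\int_0^{2\pi}d\theta\int_{0<u<2\pi,\ v>0}v\,\psi_{e^{i\theta}}^*\gamma .
\]
For a test function $\varphi$, the integral $\int_0^{2\pi}\varphi\circ\psi_{e^{i\theta}}\,d\theta$ is $2\pi$-periodic in $u$ and compactly supported in $v>0$. Integration by parts then shows that $T$ is harmonic. Its mass is finite, and $\|T\|_{r\bd^2}\geqslant4\pi^2\int_{-\log r}^\infty 2v\,e^{-2v}\,dv\geqslant4\pi^2r^2\log(1/r)$.
\end{Rem}

\section{Case $\lambda<0$: all currents, periodic or not}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Write $x=(z,w)$ and $|x|^2=|z|^2+|w|^2$. Fix a real function $\eta\in C_c^\infty(\bd^2)$ equal to $1$ on $\frac12\bd^2$. The set $K:=\supp\eta\setminus\frac12\bd^2$ is compact in $\bd^2\setminus\{0\}$, so $\sigma(K)<\infty$. For $0<r\leqslant\frac12$ put
\[
f_r(x):=\eta(x)\,\log\big(r^2+|x|^2\big).
\]
On $\frac12\bd^2$, the Cauchy--Schwarz inequality gives
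\[
\ddb f_r=\frac{(r^2+|x|^2)\,\beta-i\,\partial|x|^2\wedge\bar\partial|x|^2}{(r^2+|x|^2)^2}
\geqslant\frac{r^2}{(r^2+|x|^2)^2}\,\beta .
\]
The last coefficient is positive, and it is at least $1/(9r^2)$ on $r\bd^2$. On $K$ we have $|x|\geqslant\frac12$, so the second derivatives of $f_r$ are bounded there uniformly in $r$. Thus, for a constant $C>0$ depending only on $\eta$,
\begin{equation}\label{eq:levi}
\ddb f_r\geqslant\Big(\frac{1}{9r^2}\,\mathbf 1_{r\bd^2}-C\,\mathbf 1_K\Big)\,\beta
\qquad\text{on }\bd^2.
\end{equation}

Since $\lambda<0$, the function $\rho=|z|^{|\lambda|}\,|w|$ extends continuously to $\bd^2$ and vanishes exactly on the axes. So for every non-negative $\chi\in C_c^\infty\big((0,\infty)\big)$, the set $\supp\eta\cap\rho^{-1}(\supp\chi)$ is a compact subset of $\Omega$. Lemma~\ref{lem:test} applies to $f_r$, and with \eqref{eq:levi} it gives
\[
\frac1{r^2}\int_{r\bd^2}\chi(\rho)\,d\sigma\leqslant9C\int_K\chi(\rho)\,d\sigma .
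\]
Let $\chi$ increase to the indicator function of the interval $(0,r^{1+|\lambda|})$. On $r\bd^2\cap\Omega$ the function $\rho$ takes its values in this interval, and $\sigma$ is carried by $\Omega$. By monotone convergence,
\[
\frac{\|T\|_{r\bd^2}}{r^2}\leqslant9C\,\sigma\big(K\cap\{0<\rho<r^{1+|\lambda|}\}\big).
\]
As $r$ decreases to $0$, the sets on the right decrease to the empty set. Since $\sigma(K)<\infty$, their measures tend to $0$.
\end{proof}

\end{document}
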